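# WILD p-CYCLIC ACTIONS ON SYMPLECTIC VARIETIES

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Dolgachev and Keum proved that a K3 surface over $k$ has an automorphism $g$ of order $p$ only if $p\le 11$ ([DK1], completed in [DK2, Theorem 2.1]). We find a local reason for this bound and prove a bound of the same kind in every dimension. The results are arranged according to the fixed locus $X^g$.

A *symplectic form* is a closed, nowhere degenerate 2-form. Put $h(X)=\sum_i\dim H^i(X,\mathcal O_X)$. We call a smooth projective variety of dimension $2n$ *irreducible symplectic* if $H^0(\Omega^2_X)$ is spanned by a symplectic form, and $h^i(\mathcal O_X)$ is $1$ for even $i\le 2n$ and $0$ otherwise. Then $h(X)=n+1$, and every automorphism of order $p$ preserves the form. Set
$$P(n)=\max\{12n-1,\ 6n^2-2n+1\},\qquad\text{so that}\quad P(1)=11,\quad P(2)=23.$$

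**Theorem 1.** *Let $X$ be a projective variety of dimension $2n$, with arbitrary singularities, such that $h(X)\le n+1$. Let $g$ be an automorphism of order $p$ preserving a symplectic form on the smooth locus. Then $X^g$ has at most $n+1$ connected components. If one of them is a smooth point of $X$, then*
$$p\le P(n).$$
*In particular, $p\le P(n)$ if $X$ is irreducible symplectic and $X^g$ is finite.*

Nothing is assumed about Betti numbers, deformation type, height or liftability. The theorem comes from an inequality for wild quotient singularities. For an isolated fixed point $x$, let $\ell(x)$ be the codimension of the image of the trace $1+g+\dots+g^{p-1}$ in the ring of invariants of $\mathcal O_x$.

**Theorem 2.** *Let $g$ be an automorphism of order $p$ of a smooth variety of dimension $2n$, preserving a symplectic form, and let $x$ be an isolated fixed point. Then*
$$p\le 2n\,(3\ell(x)-1)+1 .$$
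*If $\ell(x)\le n+1$, then $p\le P(n)$.*

For surfaces this reads $p\le 6\ell-1$. The values $\ell=1$ and $\ell=2$ give the two bounds $p\le5$ and $p\le 11$ of the K3 theory.

Next we allow any fixed locus. Let $W=W(k)$, and let $\zeta$ be a primitive $p$-th root of unity.

**Theorem 3.** *Let $X$ be irreducible symplectic of dimension $2n$, with $H^1_{dR}(X)=0$ and $H^3_{crys}(X/W)$ torsion free. Let $g$ be an automorphism of order $p$. Then $p\le P(n)$, unless the $W[g]$-module $H^2_{crys}(X/W)$ has a direct summand $W[\zeta]$. Consequently $p\le\max\{P(n),b_2\}$. If $H^2_{crys}$ carries a perfect invariant symmetric form, then*
$$p\le\max\{P(n),\ (b_2+1)/2\}.$$

For K3 surfaces this is a new proof that $p\le 11$. It uses neither elliptic fibrations nor a classification of fixed loci.

**Theorem 4.** *Let $(n,p)=(1,11)$ or $(2,23)$. Let $(X,g)$ be as in Theorem 1 with an isolated smooth fixed point, or as in Theorem 3 with no summand $W[\zeta]$. Then the fixed scheme is one point of length 2. In suitable formal coordinates $x_j$, of weights $2n+j-1$, we have up to terms of higher weight*
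$$gx_j-x_j=x_{j+1}\quad(j<2n),\qquad gx_{2n}-x_{2n}=x_1^2 .$$
*The case $(1,11)$ occurs.*

Three points are left open. I cannot remove $b_2$ from Theorem 3. I do not know whether $P(n)$ is optimal for $n\ge3$. Remark 5.2 describes an example with $(n,p)=(2,23)$, but it rests on a hypothesis stated there and is not claimed as a theorem.

Wild actions on K3 surfaces have been studied further in [Ke], [OS], [WZ]. Symplectic varieties of higher dimension in characteristic $p$ are treated in [FL] and [Ya], mainly for the known deformation types. I know of no earlier bound in terms of the dimension alone. Over $\mathbb C$, the largest prime order of an automorphism of a fourfold of $K3^{[2]}$-type is also 23 [BCMS].

The idea of the proof is as follows. The obstruction to lifting the action modulo $p^2$ is an invariant vector field $\theta$, which agrees with $g-1$ to first order. We show that $\theta$ has an *invariant Hamiltonian*. It vanishes to an order bounded in terms of $n$, whereas traces vanish to order about $p$. Its powers therefore make $\ell(x)$ large, while $\ell(x)\le h(X)$.

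The last inequality comes from the two spectral sequences used in [DK1]. The Hamiltonian is modelled on the moment map in equivariant cohomology [AB]. Its existence at an isolated fixed point uses the Tate diagonal in Hochschild homology, a technique of Kaledin [Ka] which was developed for bimodule coefficients by Lipshitz–Treumann [LT] and Lawson [La].

Section 1 collects facts on Tate cohomology. Section 2 shows that a Hamiltonian bounds $p$. Sections 3 and 4 construct Hamiltonians for isolated and for arbitrary fixed points. Section 5 treats the extremal cases.

All the bounds are trivial for $p\le 4n+1$. Except in Lemma 1.1, **we assume $p>4n+1$**. We write $d=2n$.

## 1. Preliminaries on Tate cohomology

Let $G=(g)$, $\Delta=g-1$ and $T=1+g+\dots+g^{p-1}$. On $k[G]$-modules, $T=\Delta^{p-1}$. We have $H^*(G,k)=k[u]\otimes\Lambda(\varepsilon)$, where $\deg\varepsilon=1$ and $u$ is the Bockstein of $\varepsilon$.

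For a bounded complex $K$, put $\hat H^*(G,K)=H^*(G,K)[u^{-1}]$. We identify $\hat H^i$ with $\hat H^{i+2}$ by means of $u$. For a module $V$,
$$\hat H^0(G,V)=V^G/TV,\qquad \hat H^1(G,V)=\operatorname{Ker}T/\Delta V .$$
For a bounded complex of $G$-sheaves, put $\hat H^*_G(X,\mathcal F)=\hat H^*(G,R\Gamma(X,\mathcal F))$.

Let $x$ be a fixed point with completed local ring $(R,\mathfrak m)$. Restriction gives a homomorphism of commutative $k$-algebras
$$\rho_x:\ A(X):=\hat H^0_G(X,\mathcal O_X)\longrightarrow A_x:=R^G/TR .$$
Since $TR\subset\mathfrak m$, we have $A_x\ne0$.

**Lemma 1.1.** *Let $X$ be projective. Then $\dim A(X)\le h(X)$. Moreover $A(X)=\bigoplus_Z A_Z$, where $Z$ runs over the connected components of $X^g$, and every $A_Z$ is nonzero. If $Z=\{x\}$, then $A_Z=A_x$ has dimension $\ell(x)$, and $\rho_x$ is the projection.*

*Proof.* The spectral sequence $\hat H^a(G,H^b(X,\mathcal O_X))\Rightarrow \hat H^{a+b}_G(X,\mathcal O_X)$ gives the inequality.

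Let $\pi:X\to Y=X/G$ be the quotient, and let $\mathcal K$ be the complex of derived invariants of $\pi_*\mathcal O_X$. Its higher cohomology sheaves are coherent and supported on $\pi(X^g)$ [DK1, Corollary 1.2]. Hence $\tau_{>0}\mathcal K$ splits according to the components $Z$. For $i>\dim X$ we have $H^i_G(X,\mathcal O_X)=H^i(Y,\tau_{>0}\mathcal K)$, which gives the decomposition.

For $x\in Z$ the nonzero map $\rho_x$ factors through $A_Z$. If $Z=\{x\}$, then $A_Z$ is the stalk $\hat H^0(G,\mathcal O_x)$. It has finite length, so completion does not change it. ∎

Now suppose that $R=k[[x_1,\dots,x_d]]$ carries an invariant symplectic form $\omega$. We identify $\Omega^d_R$ with $R$ by means of $\omega^n$. Let $E=H^d_{\mathfrak m}(\Omega^d_R)$, and let $\xi\in E^G$ be the socle element of residue 1. The map $E[-d]=R\Gamma_{\mathfrak m}(\Omega_R^d)\to\Omega^d_R$ induces
$$\hat H^0(G,E)\longrightarrow \hat H^d(G,\Omega^d_R)=A_x. \tag{1.1}$$
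We call the image $\gamma_x$ of $\xi$ the *point class*.

**Lemma 1.2.** *(a) If $x$ is an isolated fixed point, then $\gamma_x\neq0$.*

*(b) If $X$ is smooth and projective and $\omega$ is an invariant symplectic form on $X$, then $\gamma_x=\rho_x(\gamma)$ for some nonzero $\gamma\in A(X)$.*

*Proof.* (a) The residue $E\to k$ is equivariant, so $\xi\ne0$ in $\hat H^0(G,E)$. Compute $E$ by the Čech complex of a system of parameters of $R^G$. The localizations of $\Omega^d_R$ in this complex have zero Tate cohomology, because $G$ acts freely on the punctured spectrum. So (1.1) is bijective.

(b) Let $\gamma$ be the image of $\xi$ under $R\Gamma_x(\Omega^d_X)\to R\Gamma(X,\Omega^d_X)$. It restricts to $\gamma_x$. The equivariant trace $R\Gamma(X,\Omega_X^d)\to k[-d]$ sends it to $\pm1\in\hat H^0(G,k)$. ∎

## 2. Hamiltonians and weights

Lift $g$ to an automorphism $\tilde g$ of $W_2[[x_1,\dots,x_d]]$. Then
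$$\tilde g^{\,p}=1+p\theta$$
for an invariant derivation $\theta$ of $R$. Its class in $\hat H^2(G,\operatorname{Der}R)$ is independent of $\tilde g$. It is the obstruction to lifting the action. A *Hamiltonian* at $x$ is an element of $A_x$ represented by some $f\in R^G$ with
$$df\equiv\iota_\theta\omega \pmod{T\Omega^1_R}.$$

On a smooth quasi-projective $G$-variety $X$, the equivariant triangle of cotangent complexes
$$\mathcal O_X[1]\to L_{X/W}\to\Omega^1_X\to\mathcal O_X[2]$$
defines the global obstruction $\theta_X\in H^2_G(X,\mathcal T_X)$ [Il]. At a fixed point it restricts to the class of $\theta$, up to a nonzero scalar.

Since $R\Gamma_{crys}(X/W)/p=R\Gamma(X,\Omega_X^\bullet)$, the groups $\hat H^*_G(X,\Omega^\bullet_X)$ carry a Bockstein operator $\beta$. The next proposition rests on the familiar analogy between lifting obstructions and Kodaira–Spencer classes (compare [DZ]).

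**Proposition 2.1.** *Let $\omega$ be an invariant symplectic form on $X$, with class $[\omega]\in\hat H^2_G(X,\Omega^\bullet_X)$. If $\beta[\omega]=0$, then at every fixed point $x$ the image of $\rho_x$ contains a Hamiltonian.*

*Proof.* For $0\le r\le3$, let $F^r$ be the $r$-th step of the divided power filtration on the crystalline complex of $X/W$. It is functorial in $X$. On a local lift it is represented by
$$p^r\widetilde{\mathcal O}\to p^{r-1}\widetilde\Omega^1\to\dots\to\widetilde\Omega^r\to\widetilde\Omega^{r+1}\to\cdots$$
[BO, Theorem 7.2]. With $F^{-1}=F^0$, we obtain compatible equivariant triangles
$$F^{r-1}\xrightarrow{\,p\,}F^r\to\Omega_X^{\ge r}.$$
For $r=1,2$ they give triangles $\mathrm{gr}^{r-1}\to \mathrm{gr}^r\to\Omega_X^r[-r]$.

For $r=1$ we have $\mathrm{gr}^1=L_{X/W}[-1]$, and the connecting map is $\pm\theta_X$. The filtration is multiplicative, so the connecting maps obey the Leibniz rule. Since $\Omega^2$ is a direct summand of $\Omega^1\otimes\Omega^1$, the composite
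$$\Omega^2_X[-2]\to \mathrm{gr}^1[1]\to\Omega^1_X$$
is contraction with $\pm\theta_X$.

Apply $\Omega_X^{\ge2}\to F^1[1]\to\Omega_X^{\ge1}[1]$ to $\omega$. We get a class $b\in\hat H^3_G(X,\Omega_X^{\ge1})$. Its image in $\hat H^2_G(X,\Omega^1_X)$ is $\pm\iota_{\theta_X}\omega$. Its image in $\hat H^3_G(X,\Omega_X^\bullet)$ is $\beta[\omega]=0$.

The triangle $\Omega^{\ge1}_X\to\Omega_X^\bullet\to\mathcal O_X$ now shows that $b$ is the boundary of some $H\in\hat H^2_G(X,\mathcal O_X)$. Thus $dH=\pm\iota_{\theta_X}\omega$, and a scalar multiple of $\rho_x(H)$ is a Hamiltonian. ∎

A *weight system* consists of coordinates $x_i$ of $R$, positive integers $w_i$, and an integer $s\ge1$ such that
$$v(\Delta x_i)\ge w_i+s\quad\text{for all } i.$$
Here $v$ is the least weight of a monomial in a power series or a differential form, where $x_i$ and $dx_i$ have weight $w_i$. Then $\Delta$ raises $v$ by at least $s$ on all functions and forms. Put
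$$a=\sum w_i,\qquad M=\min w_i+(p-1)s .$$
Since $T=\Delta^{p-1}$ kills constants,
$$v(T\varphi)\ge M\quad\text{for all }\varphi\in R\text{ and all }\varphi\in\Omega^1_R. \tag{2.1}$$

Choose $\tilde g$ by lifting the nonzero coefficients of the series $gx_i$. Then $D=\tilde g-1$ raises weights by at least $s$, and $\tilde g^{\,p}-1=pD+\binom p2D^2+\dots+D^p$. Hence
$$v(\theta x_i-\Delta x_i)\ge w_i+2s. \tag{2.2}$$

**Lemma 2.2.** *Let $r$ be the size of the largest Jordan block of $g$ on $\mathfrak m/\mathfrak m^2$. There are a weight system and a number $e$ with $v(\iota_\theta\omega)\le e<M$, such that:*

*(I) if $r\ge2$, then $s=1$, $M=r+p-1$, $e=3r$ and $a\le n(3r-1)$;*

*(II) if $r=1$, then $M=1+(p-1)s$, $e=s+2$ and $a=2n$.*

*Proof.* (I) Take coordinates lifting a Jordan basis, so that modulo $\mathfrak m^2$ the operator $\Delta$ sends each coordinate to the next one in its block, or to zero. Give the coordinates of each block the weights $r,r+1,\dots$. All weights are at most $2r-1$, and $v\ge 2r$ on $\mathfrak m^2$. So this is a weight system with $s=1$. The mean weight in each block is at most $(3r-1)/2$, which bounds $a$.

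Let $x_1,x_2$ begin a block of size $r$. By (2.2), the monomial $x_2$ occurs in $\theta x_1$ with coefficient 1, and in no other $\theta x_i$. Choose $l$ such that $\omega(\partial_1,\partial_l)$ is a unit. Then $x_2\,dx_l$ occurs in $\iota_\theta\omega$. Its weight is at most $(r+1)+(2r-1)=3r$. Finally, $3r<M$ because $p>2d+1$.

(II) Take all $w_i=1$ and $s$ maximal. By (2.2), the least order of the series $\theta x_i$ is $s+1$. As $\omega$ is nondegenerate, $v(\iota_\theta\omega)=s+2<M$. ∎

**Lemma 2.3.** *For any weight system, $\gamma_x$ is represented by an invariant $f_0$ with $v(f_0)\ge nps-a$.*

*Proof.* The norms $y_i=\prod_j g^jx_i$ are invariant and have initial forms $x_i^p$. Inside the Čech complex computing $E$, consider the Koszul complex
$$K^j=\bigoplus_{|I|=j}y_I^{-1}\Omega^d_R,\qquad y_I=\prod_{i\in I}y_i,\qquad 0\le j\le d,$$
with differential $\partial$. Extend $v$ to it. The operator $\Delta$ still raises weights by at least $s$.

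The associated graded complex is the Koszul complex of $x_1^p,\dots,x_d^p$. It is exact in degrees $<d$, and its top cohomology has weights $\le0$. By completeness, every cycle of weight $\ge c>0$ is the boundary of an element of weight $\ge c$.

The element
$$\xi_d=\frac{(x_1\cdots x_d)^{p-1}\,dx_1\cdots dx_d}{y_1\cdots y_d}$$
has weight 0, and its class spans the socle of $E$. We can therefore solve successively
$$\partial\xi_{d-1}=\Delta\xi_d,\quad \partial\xi_{d-2}=T\xi_{d-1},\quad\dots,\quad\partial\xi_0=T\xi_1,$$
gaining weight $s$ and $(p-1)s$ alternately. Then $\xi_0\in\Omega^d_R$ is invariant, and $v(\xi_0)\ge nps$. These equations compute the map (1.1) by the periodic resolution of $G$. So a scalar multiple of $\xi_0/\omega^n$ represents $\gamma_x$. Since $v(\omega^n)=a$, the lemma follows. ∎

**Proposition 2.4.** *Take a weight system with $v(\iota_\theta\omega)\le e<M$. Let $\rho:B\to A_x$ be a homomorphism of $k$-algebras whose image contains a Hamiltonian.*

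*(a) We have $e\cdot\dim B\ge M$.*

*(b) Suppose that $\dim B\le n+1$ and that $\gamma_x=\rho(\gamma)$ with $\gamma\neq0$. Then either $ne\ge M$, or $\rho$ is injective and $nps\le a+ne$.*

*Proof.* Let $\rho(H)$ be a Hamiltonian, represented by $f\in R^G$. After subtracting a constant, $f\in\mathfrak m$. By (2.1), $v(df)\le e$. Hence $0<v(f)\le e$.

A nonzero linear combination of $1,f,\dots,f^j$ has weight at most $je$. If $je<M$, it is not a trace, by (2.1). Taking $j=\dim B$ proves (a).

In (b), assume $ne<M$. Then $1,H,\dots,H^n$ have independent images. So they form a basis of $B$, and $\rho$ is injective. Thus $\gamma_x$ is represented by a nonzero combination $F$ of $1,f,\dots,f^n$, with $v(F)\le ne<M$. For $f_0$ as in Lemma 2.3, the difference $f_0-F$ is a trace. Therefore
$$nps-a\le v(f_0)=v(F)\le ne. \qquad∎$$

**Corollary 2.5.** *If the image of $\rho:B\to A_x$ contains a Hamiltonian, then $p\le 2n(3\dim B-1)+1$. Under the hypotheses of Proposition 2.4(b), $p\le P(n)$.*

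*Proof.* Use Lemma 2.2. In case (I), part (a) gives $p\le(3\dim B-1)r+1$, and part (b) gives
$$p\le(3n-1)r+1\quad\text{or}\quad p\le 6r-1. \tag{2.3}$$
Now use $r\le 2n$. In case (II), part (a) gives $p\le3\dim B$, and part (b) gives $p\le3n$ or $p\le5$. ∎

## 3. The case of isolated fixed points

**Proposition 3.1.** *Let $G$ act with finitely many fixed points on a smooth affine variety $\operatorname{Spec}S$ of dimension $d<p$. Then multiplication by $\varepsilon$ is a bijection*
$$\hat H^{0}(G,\Omega_S^\bullet)\to\hat H^{1}(G,\Omega^\bullet_S).$$

*Proof.* Let $N$ be the Hochschild complex of $S$, associated with the cyclic module $[j]\mapsto V_j=S^{\otimes(j+1)}$. It carries an action of $G\times \mathbb T$, where $\mathbb T$ is the circle group. Let $C\subset G\times\mathbb T$ be the subgroup generated by $(g,e^{2\pi i/p})$. It projects isomorphically onto $G$. We compute $\hat H^*(C,N)$ in two ways.

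*Step 1: comparison with de Rham cohomology.* Since $d!$ is invertible, the maps
$$a_0\otimes\dots\otimes a_j\mapsto \tfrac1{j!}\,a_0\,da_1\cdots da_j\quad(j\le d),$$
extended by zero for $j>d$, form a $G$-equivariant quasi-isomorphism of mixed complexes $N\to(\Omega_S^*,0,d)$ [Lo, §§2.3, 3.4]. The homotopy fixed points of $\mathbb T$ are computed by the negative cyclic complex [Ho]. Hence
$$H^i(G\times\mathbb T,N)=\bigoplus_{j\le d}H^{i+2j}(G,\Omega_S^{\ge j}).$$
The generator $t\in H^2(B\mathbb T,k)$ acts through the inclusions $\Omega^{\ge j}\subset\Omega^{\ge j-1}$.

The group $C$ is the kernel of a surjective character of $G\times\mathbb T$, whose Chern class is $t-cu$ with $c\ne0$. We therefore have a Gysin sequence
$$\cdots\to H^{i-2}(G\times\mathbb T,N)\xrightarrow{\,t-cu\,}H^i(G\times\mathbb T,N)\to H^i(C,N)\to\cdots$$

Let $i$ be large. For $j\ge1$, the class $u$ maps the $j$-th summand isomorphically to the $j$-th. For $j\le0$, the class $t$ maps the $j$-th summand isomorphically to the $(j-1)$-st. So $t-cu$, followed by projection to the summands with $j\neq0$, is triangular with invertible diagonal. Thus $t-cu$ is injective, and the summand $j=0$ is a complement to its image. We obtain an $H^*(G,k)$-linear isomorphism
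$$\hat H^*(G,\Omega_S^\bullet)\cong\hat H^*(C,N).$$

*Step 2: subdivision.* By edgewise subdivision [BHM, §1], the complex $N$ is represented by the simplicial module $[j]\mapsto V_j^{\otimes p}$. The element $e^{2\pi i/p}$ acts by the cyclic permutation $\tau$ of the $p$ blocks.

Conjugate by $1\otimes g\otimes\dots\otimes g^{p-1}$. The generator of $C$ now acts by $\tau$ alone. Only the last face changes: it applies $g^{-1}$ to the last entry of each block and multiplies the result into the first entry of the next block.

The resulting simplicial $C$-module is $\operatorname{Cyc}(B_\bullet)$. Here $B_\bullet$ is the bar resolution of the graph bimodule $S_g$, and for a bimodule $Q$ we put
$$\operatorname{Cyc}(Q)=(\underbrace{Q\otimes_S\dots\otimes_SQ}_{p})\otimes_{S\otimes S}S .$$

The ring $S\otimes S$ has finite global dimension. So $B_\bullet$ is homotopy equivalent to a simplicial projective resolution $Q_\bullet$ which is degenerate above some degree $q$. Then $\operatorname{Cyc}(B_\bullet)$ is equivariantly homotopy equivalent to $\operatorname{Cyc}(Q_\bullet)$, which is degenerate above degree $pq$. Hence there is a convergent spectral sequence of $\hat H^*(C,k)$-modules
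$$E^2=\pi_j\,\hat H^i(C,V_\bullet^{\otimes p})\ \Rightarrow\ \hat H^{i-j}(C,N).$$

*Step 3: the $E^2$-term.* For any vector space $V$, the map $z\mapsto z^{\otimes p}$ induces an isomorphism
$$V^{(1)}\otimes\hat H^*(C,k)\cong\hat H^*(C,V^{\otimes p}),$$
where $V^{(1)}$ is the Frobenius twist. Indeed, in a basis of $V$, the non-diagonal tensors span a free $k[C]$-module. Evaluating on pure tensors $z\in V_j$ shows that the faces induce those of the Hochschild complex of $S$ with coefficients in $S_g$. Thus
$$E^2=\operatorname{Tor}_j^{S\otimes S}(S,S_g)^{(1)}\otimes\hat H^*(C,k).$$

The diagonal and the graph of $g$ are smooth and meet properly. So these Tor groups vanish for $j>0$. Therefore $\hat H^*(C,N)$ is a free $\hat H^*(C,k)$-module generated in degree 0. By Step 1, this proves the proposition. ∎

**Corollary 3.2.** *If $x$ is an isolated smooth fixed point and $g$ preserves a symplectic form near $x$, then $A_x$ contains a Hamiltonian.*

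*Proof.* Choose an invariant smooth affine neighbourhood $\operatorname{Spec}S$ on which $\omega$ is symplectic and $x$ is the only fixed point. By Proposition 3.1, the odd class $\beta[\omega]$ is a multiple of $\varepsilon$. Hence $\varepsilon\beta[\omega]=0$, and
$$\beta(\varepsilon[\omega])=u[\omega]-\varepsilon\beta[\omega]=u[\omega].$$
Apply $\beta$ again. Since $\beta^2=0$ and $\beta u=0$, we get $u\beta[\omega]=0$. As $u$ is invertible, Proposition 2.1 applies. ∎

*Proof of Theorem 2.* Apply Corollary 2.5 with $B=A_x$, using Corollary 3.2 and Lemma 1.2(a). ∎

*Proof of Theorem 1.* By Lemma 1.1, there are at most $n+1$ components, and $\ell(x)\le n+1$ at every isolated fixed point. Now apply Theorem 2. If $X$ is irreducible symplectic and $X^g=\emptyset$, then $p$ divides $\chi(\mathcal O_X)=n+1$. ∎

**Remark 3.3.** If there are $\nu$ isolated smooth fixed points in Theorem 1, one of them has $\ell(x)\le(n+1)/\nu$. Hence
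$$p\le 2n\bigl(3\lfloor (n+1)/\nu\rfloor-1\bigr)+1 .$$
For a K3 surface with two fixed points this gives $p\le5$. In [DK1] that bound was deduced from Artin's classification of coverings of rational double points [Ar].

## 4. The case of non-isolated fixed points

Let $X$ be as in Theorem 3, and put $L=H^2_{crys}(X/W)$. The hypotheses imply that $H^1_{crys}=0$, that $L$ is free, and that $H^2_{dR}(X)=L/pL$.

Every $W[G]$-lattice is a direct sum of copies of $W$, $W[\zeta]$ and $W[G]$. This is the Diederichsen–Reiner theorem [CR, §34], whose proof over $\mathbb Z_p$ applies to the unramified ring $W$. Of these three modules, only $W[\zeta]$ has nonzero $H^1(G,-)$.

**Lemma 4.1.** *If $X^g\ne\emptyset$ and $L$ has no summand $W[\zeta]$, then $\beta[\omega]=0$.*

*Proof.* Restriction to a fixed point gives an equivariant splitting $R\Gamma_{crys}(X/W)=W\oplus K$. Both $K$ and $K/p$ have cohomology only in degrees $\ge2$. The class of $\omega$ restricts to zero at the point, so it lies in
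$$H^2(G,K/p)=(L/pL)^G.$$
Since $H^1(G,L)=0$, it lifts to $L^G=H^2(G,K)$. Hence its Bockstein vanishes. ∎

*Proof of Theorem 3.* If $X^g=\emptyset$, then $p$ divides $n+1$. Otherwise choose $x\in X^g$.

Suppose that $L$ has no summand $W[\zeta]$. By Lemma 4.1 and Proposition 2.1, the image of $\rho_x$ contains a Hamiltonian. By Lemmas 1.1 and 1.2(b), Corollary 2.5 applies with $B=A(X)$. It gives $p\le P(n)$.

Suppose now that $W[\zeta]$ occurs with multiplicity $m\ge1$. An invariant ample class shows that $L^G\neq0$. Hence
$$b_2\ge m(p-1)+1 .$$
The number $m$ is also the number of Jordan blocks of size $p-1$ in $L/pL$. In odd characteristic, a unipotent orthogonal transformation has an even number of blocks of each even size. So if $L$ has a perfect invariant symmetric form, then $m\ge2$ and $b_2\ge2p-1$. ∎

For a K3 surface, $b_2=22$ and the cup product is perfect. The theorem gives $p\le11$.

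**Corollary 4.2.** *Let $X$ be as in Theorem 3, and let $p>P(n)$. Then no automorphism of order $p$ acts trivially on $H^2_{crys}(X/W)$.*

## 5. $p=11$ and $p=23$

*Proof of Theorem 4.* Under the first hypothesis, let $x$ be the given fixed point. Under the second, let $x$ be any fixed point; one exists because $p\nmid n+1$. In both cases Proposition 2.4(b) applies to $\rho_x:A(X)\to A_x$.

The proof of Corollary 2.5 excludes case (II), and (2.3) forces $r=d$. The first alternative in (2.3) fails, so $\rho_x$ is injective.

Take the coordinates $x_1,\dots,x_d$ of Lemma 2.2(I). We claim that $x_1^2$ occurs in $\Delta x_d$. Otherwise $w_j=d+j-2$, $s=1$ is also a weight system. The proof of Lemma 2.2 then gives
$$e=3d-2,\qquad a=n(3d-3),\qquad M=d+p-2.$$
In both cases $ne<M$. Proposition 2.4(b) yields $p\le6d-5$, which contradicts $p=6d-1$.

After rescaling the coordinates we obtain the stated normal form. The equations $\Delta x_1=\dots=\Delta x_{d-1}=0$ define a smooth formal curve with parameter $x_1$. On it $\Delta x_d$ vanishes to order 2. So $x$ is an isolated fixed point of length 2. Since $\rho_x$ is injective, Lemma 1.1 shows that $X^g$ has no other component.

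The last assertion is the following example. ∎

**Example 5.1.** An element of order 11 in $M_{24}$ acts on the Leech lattice. The orthogonal complement $\Lambda$ of its invariants has rank 20 and no roots. Its discriminant group is $(\mathbb Z/11)^2$, with trivial action. By [RS], the lattice
$$U(11)\oplus\Lambda(-1)$$
is the Néron–Severi lattice of a supersingular K3 surface $X$ of Artin invariant 2 in characteristic 11.

Extend the isometry of $\Lambda$ by the identity on $U(11)$. It fixes a positive vector orthogonal to no root, so we may assume that it preserves the ample cone. By the crystalline Torelli theorem [Og2], it comes from an automorphism $g$ of order 11.

Suppose that $L=H^2_{crys}(X/W)$ had a summand $W[\zeta]$. By the parity argument of Section 4, $L\cong W[\zeta]^2\oplus W^2$. Then $L^G$ would be a unimodular overlattice of $U(11)\otimes W$. So one of the two isotropic generators of $U(11)$ would be divisible by 11 in $L$. This is impossible, because $\mathrm{NS}(X)/p$ injects into $L/pL$ [Og1].

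Hence the first part of Theorem 4 applies, and $g$ has exactly one fixed point. In particular, Theorem 1 is sharp for $n=1$.

By contrast, the automorphism $t\mapsto t+1$ of $y^2=x^3+t^{11}-t$ fixes a cuspidal curve [DK1, Examples 5.8]. By Theorem 4, a summand $W[\zeta]$ does occur there.

**Remark 5.2.** For $p=23$, the same construction gives a rootless lattice $\Lambda$ of rank 22 and determinant 23. Put $\Pi=\left(\begin{smallmatrix}2&1\\1&12\end{smallmatrix}\right)$. Then $\Pi\oplus\Lambda(-1)$ is the Mukai lattice of the K3 surface of Artin invariant 1 in characteristic 23.

Assume that Bridgeland's description of the stability manifold, and the construction of moduli spaces of stable objects, hold for this surface as they do over $\mathbb C$. The method of [Hu] then gives an autoequivalence of order 23 fixing a stability condition with central charge in $\Pi\otimes\mathbb C$. It acts on the moduli fourfold attached to a vector of square 2 in $\Pi$. Since $b_2=23<2p-1$, Theorem 4 applies, and $P(2)=23$ is attained. I have not verified the assumption, and nothing above depends on it.

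## References

[Ar] M. Artin, Coverings of the rational double points in characteristic $p$, in *Complex Analysis and Algebraic Geometry*, Cambridge Univ. Press, 1977, 11–22.

[AB] M. Atiyah, R. Bott, The moment map and equivariant cohomology, *Topology* 23 (1984), 1–28.

[BO] P. Berthelot, A. Ogus, *Notes on Crystalline Cohomology*, Princeton Univ. Press, 1978.

[BCMS] S. Boissière, C. Camere, G. Mongardi, A. Sarti, Isometries of ideal lattices and hyperkähler manifolds, arXiv:1407.1814.

[BHM] M. Bökstedt, W.-C. Hsiang, I. Madsen, The cyclotomic trace and algebraic K-theory of spaces, *Invent. Math.* 111 (1993), 465–539.

[CR] C. Curtis, I. Reiner, *Methods of Representation Theory I*, Wiley, 1981.

[DK1] I. Dolgachev, J. Keum, Wild $p$-cyclic actions on K3-surfaces, *J. Algebraic Geom.* 10 (2001), 101–131.

[DK2] I. Dolgachev, J. Keum, Finite groups of symplectic automorphisms of K3 surfaces in positive characteristic, *Ann. of Math.* 169 (2009), 269–313.

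[DZ] T. Dupuy, D. Zureick-Brown, Deligne–Illusie classes as arithmetic Kodaira–Spencer classes, *J. Théor. Nombres Bordeaux* 31 (2019), 371–383.

[FL] L. Fu, Z. Li, Supersingular irreducible symplectic varieties, arXiv:1808.05851.

[Ho] M. Hoyois, The homotopy fixed points of the circle action on Hochschild homology, preprint, 2015.

[Hu] D. Huybrechts, On derived categories of K3 surfaces, symplectic automorphisms and the Conway group, *Adv. Stud. Pure Math.* 69 (2016).

[Il] L. Illusie, *Complexe cotangent et déformations I, II*, Lecture Notes in Math. 239, 283.

[Ka] D. Kaledin, Non-commutative Hodge-to-de Rham degeneration via the method of Deligne–Illusie, arXiv:math/0611623.

[Ke] J. Keum, Orders of automorphisms of K3 surfaces, arXiv:1203.5616.

[La] T. Lawson, Unwinding the relative Tate diagonal, arXiv:2002.02034.

[LT] R. Lipshitz, D. Treumann, Noncommutative Hodge-to-de Rham spectral sequence and the Heegaard Floer homology of double covers, *J. Eur. Math. Soc.* 18 (2016).

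[Lo] J.-L. Loday, *Cyclic Homology*, Springer, 1992.

[Og1] A. Ogus, Supersingular K3 crystals, *Astérisque* 64 (1979), 3–86.

[Og2] A. Ogus, A crystalline Torelli theorem for supersingular K3 surfaces, in *Arithmetic and Geometry II*, Birkhäuser, 1983, 361–394.

[OS] H. Ohashi, M. Schütt, Finite symplectic automorphism groups of supersingular K3 surfaces, arXiv:2405.06341.

[RS] A. Rudakov, I. Shafarevich, Surfaces of type K3 over fields of finite characteristic, *J. Soviet Math.* 22 (1983), 1476–1533.

[WZ] B. Wang, Z. Zheng, Finite groups of symplectic automorphisms of supersingular K3 surfaces in odd characteristics, arXiv:2406.14499.

[Ya] Z. Yang, On irreducible symplectic varieties of $K3^{[n]}$-type in positive characteristic, arXiv:1911.05653.
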